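\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\grass}{\mathrm{Grass}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Prob}{Prob}

\title{The degree of the variety of polar simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
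We study the Pl\"ucker degree of the variety of polar simplices of a quadric in $n$ variables. Equivariant localisation gives the value $710428$ for $n=5$, the case left open by Jelisiejew, Ranestad and Schreyer. By comparing two K\"ahler metrics at a random point of the complex orthogonal group, we prove that in general the degree is $(\pi n)^{\binom n2}/n!$ up to a factor $e^{O(n)}$.
\end{abstract}

\maketitle
{\scriptsize\tableofcontents}

\section{Introduction}

Let $q$ be a nondegenerate complex quadratic form in $n$ variables. A \textsl{polar simplex} of $q$ is a set of points $[\ell_1],\dots,[\ell_n]\in\PP^{n-1}$ with
\[q=\ell_1^2+\dots+\ell_n^2.\]
The squares $\ell_i^2$ span an $(n-1)$-dimensional subspace of $\Sym^2\CC^n/\CC q$. The closure of the set of these subspaces,
\[Y_n\subset\grass_{n-1}(\Sym^2\CC^n/\CC q),\]
is the \textit{variety of polar simplices}. Its dimension is $m=\binom n2$, and the basic enumerative problem is to find its degree $d_n$ in the Pl\"ucker embedding.

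For $n=3$ one obtains the Fano threefold of degree $5$, see Mukai \cite{mukai}. The systematic study of $Y_n$ was begun by Ranestad and Schreyer \cite{rs}. They observed that the simplices with a vertex on a fixed hyperplane of $\PP^{n-1}$ form a Pl\"ucker hyperplane section, and they found a combinatorial formula for the number $r_n$ of polar simplices with a vertex on each of $m$ general hyperplanes. Its first values are
\[r_3=5,\qquad r_4=310,\qquad r_5=395780,\]
and \cite[Theorem 6.3]{rs} asserts that $d_n=r_n$.

Ten years later Jelisiejew, Ranestad and Schreyer \cite{jrs} discovered that this assertion is false. For $n\ge4$ the variety $Y_n$ has points which come from unsaturated ideals, and these spoil the count. They proved that $Y_4$ and $Y_5$ are smooth Fano varieties of index $2$ and Picard number $1$, and they obtained $d_4=362$ by an excess intersection computation. They left the degree of $Y_5$ open, along with the question whether the Pl\"ucker bundle generates its Picard group (see the discussion of \cite[Salvaged Theorem 1.2]{jrs}). To our knowledge, neither a value of $d_n$ with $n\ge5$ nor the size of the excess for large $n$ has been determined.

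Our first result settles the open case.

\begin{theorem}\label{mainthm1}
The variety $Y_5$ has degree
\[d_5=710428,\]
and its Picard group is generated by the Pl\"ucker line bundle.
\end{theorem}

The second result holds in every dimension.

\begin{theorem}\label{mainthm2}
There is an absolute constant $C>1$ such that for all $n\ge2$
\[C^{-n}\,\frac{(\pi n)^{\binom n2}}{n!}\;\le\; d_n\;\le\; C^{n}\,\frac{(\pi n)^{\binom n2}}{n!}.\]
\end{theorem}

Two comments on the statements:
\begin{itemize}
\item For $n\le13$ our $Y_n$ is the variety denoted by $\mathrm{VPS}^{\mathrm{sbl}}(Q,H)_G$ in \cite{jrs}. For larger $n$ that space is reducible, and $Y_n$ is the component containing the simplices.
\item Theorem \ref{mainthm2} determines the terms of order $n^2\log n$, $n^2$ and $n\log n$ in $\log d_n$. We do not obtain an exact formula for $n\ge6$.
\end{itemize}

It follows from the proof that for large $n$ the excess accounts for almost all of the degree.

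\begin{corollary}\label{maincor}
We have $d_n/r_n\ge 2^{\binom n2-O(n)}$.
\end{corollary}

We regard the points of $Y_n$ as commutative algebras of symmetric matrices, as Iliev and Manivel \cite{im} do with arbitrary matrices for the varieties of reductions of $\mathfrak{gl}_n$. The proofs have four ingredients:
\begin{itemize}
\item the torus-fixed algebras for $n\le5$ and their first order deformations;
\item Kazarnovskii's description \cite{kaz} of the Fubini--Study measure on $\SO_n(\CC)$;
\item concentration estimates for the vertices of a random polar simplex;
\item a pointwise lower bound for the Pl\"ucker volume form at such a simplex.
\end{itemize}

We outline the argument in \S\ref{sec:strategy} and set up the algebraic model in \S\ref{sec:algebras}. The fixed point data are computed in \S\ref{sec:local}, where we also recover $d_4=362$. The analytic estimates occupy \S\ref{sec:measure} and \S\ref{sec:compare}, and \S\ref{sec:proofs} completes the proofs.

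\section{Overview of the strategy}\label{sec:strategy}

\subsection{Reformulation with symmetric matrices}
Let $V=\CC^n$ with its standard bilinear form $(\,,\,)$. We identify $\Sym^2V$ with the symmetric matrices, so that $q$ is the identity matrix $1$, and we write
\[v\cdot w=vw^T+wv^T.\]
Let $\fp\subset\Sym^2V$ be the traceless matrices and $\fa\subset\fp$ the diagonal ones. The columns of an element of $G=\SO_n(\CC)$ form a polar simplex, and $Y_n$ is the closure of the image of
\[\Psi:G\to\grass_{n-1}(\fp),\qquad g\mapsto g\fa g^T.\]
The stabiliser of $\fa$ consists of the $2^{n-1}n!$ signed permutation matrices of determinant one. Hence, if $\sigma$ is the pull-back under $\Psi$ of the Fubini--Study form of the Pl\"ucker embedding, then
\begin{equation}\label{degreeintegral}
d_n=\frac1{2^{n-1}n!}\int_G\sigma^m.
\end{equation}

\subsection{The main steps}\leavevmode

\noindent\textbf{Step 1: Localisation.} A maximal torus has $32$ fixed points on $Y_5$. Each is assembled from a short list of indecomposable algebras, whose tangent weights can be found by hand. The localisation formula then gives $d_5$.

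\noindent\textbf{Step 2: The upper bound.} Let $\omega$ be the pull-back to $G$ of the Fubini--Study form of $\PP(\Mat_n)$, and put $D_n=\int_G\omega^m$. The Pl\"ucker coordinates of $\Psi(g)$ have degree $2n-2$ in $g$, so $\int\sigma^m\le(2n-2)^mD_n$. We show that $D_n=(\pi/2)^me^{O(n)}$.

\noindent\textbf{Step 3: The lower bound.} The loss in this inequality is caused by a base locus which we cannot describe for large $n$. However, the integrand in \eqref{degreeintegral} is nonnegative, so we may restrict it to any convenient subset of $G$. For a random $g$ the squares of the columns are close to orthonormal, apart from one linear relation. At such points we prove that $\sigma^m\ge e^{-O(n)}(2n\,\omega)^m$.

\section{Polar simplices and commutative algebras}\label{sec:algebras}

Adding the identity to a subspace of $\fp$, we view a point of $Y_n=Y(V)$ as an $n$-dimensional subspace $\cala\subset\Sym^2V$ containing $1$. Every such $\cala$ is a commutative algebra of matrices, since this is a closed condition which holds at the simplices.

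\begin{lemma}\label{splitting}
Suppose that $\cala\in Y(V)$ contains an idempotent $p\ne0,1$, and let $V=V'\perp V''$ be the corresponding decomposition. Then $\cala=\cala'\oplus\cala''$ with $\cala'\in Y(V')$ and $\cala''\in Y(V'')$, and there is a natural exact sequence
\[0\to T_{\cala'}Y(V')\oplus T_{\cala''}Y(V'')\to T_\cala Y(V)\to V'\otimes V''\to0.\]
\end{lemma}

\begin{proof}
Idempotents lift uniquely in a family of finite commutative algebras. This gives a holomorphic map from a neighbourhood of $\cala$ to the space of symmetric idempotents of the same rank as $p$. That space is homogeneous under the orthogonal group, with tangent space $V'\otimes V''$ at $p$, so the map is locally a product. In particular the simplices are dense in its fibre over $p$. Such a simplex is the union of a simplex of $V'$ and a simplex of $V''$, hence the fibre is open in $Y(V')\times Y(V'')$.
\end{proof}

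Now let $2\le n\le5$. Choose a basis of $V$ among $e_{\pm1},e_{\pm2},e_0$, where $(e_i,e_j)=\delta_{i,-j}$ and $e_0$ is present for odd $n$. A maximal torus $T$ acts on these vectors with weights $\pm a,\pm b,0$. With $E=\langle e_1,e_2\rangle$ we define
\[F_n=\CC1\oplus e_1\cdot e_1^\perp,\qquad
S_4=\CC1\oplus\Sym^2E,\qquad
S_5=\CC1\oplus\Sym^2E\oplus\CC\,e_1\cdot e_0.\]
The index is the dimension of $V$. We write $F_1$ for the single point of $Y_1$.

\begin{lemma}\label{fixedpoints}
For $n\le5$ the $T$-fixed points of $Y_n$ are, up to signed permutations of the indices $1,2$, the orthogonal direct sums of the algebras $F_k$, $S_4$ and $S_5$ on coordinate subspaces of $V$.
\end{lemma}

\begin{proof}
We first check that these algebras lie in $Y_n$. Let $\cala$ be a general simplex with vertices $v_i$. The map $\cala\to V$, $X\mapsto Xe_{-1}$, is bijective. Hence the subspace of highest weight terms of $\cala$ for the one-parameter subgroup $(a,b)=(1,0)$ is $F_n$. For $n=4$ the projections of the $v_i$ to $E$ are pairwise independent, so their squares span $\Sym^2E$, and the limit for $(a,b)=(1,1)$ is $S_4$. It follows that $Y_5$ contains $\CC1\oplus\Sym^2E\oplus\CC(e_0+te_1)^2$ for every $t$, and this tends to $S_5$ as $t\to\infty$.

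Conversely, let $\cala$ be fixed. Its part of weight zero is an algebra of diagonal operators, so it is spanned by idempotents. By Lemma \ref{splitting} we may assume that this part is $\CC1$. Then $\cala$ is spanned by $1$ and $n-1$ monomials $e_i\cdot e_j$ with $j\neq-i$. Two such monomials $e_i\cdot e_j$ and $e_{-j}\cdot e_k$ can commute only if $i=k$. In particular $e_0$ occurs in at most one of them.

Suppose that two opposite vectors occur, say $e_{\pm2}$. Then, up to the sign of the index $1$, they occur only in $e_1\cdot e_{\pm2}$, and the other monomials are among $e_1\cdot e_1$ and $e_1\cdot e_0$. So $\cala=F_n$. Otherwise we may assume that only $e_1,e_2,e_0$ occur, and counting dimensions leaves $F_2,F_3,S_4,S_5$.
\end{proof}

\section{Equivariant localisation}\label{sec:local}

\subsection{The tangent weights}
For a fixed point $\cala$, let $w(\cala)$ be the sum of the weights of $\cala$.

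\begin{proposition}\label{weights}
For $n\le5$ the variety $Y_n$ is smooth, and the indecomposable fixed points have the following data.
\[
\begin{array}{|c|c|l|}
\hline
\cala & w(\cala) & \text{weights of the cotangent space}\\
\hline
F_2 & 2a & 4a\\
F_3 & 3a & a,\ 2a,\ 3a\\
F_4 & 4a & a\pm b,\ a\pm3b,\ 2a\pm2b\\
F_5 & 5a & a,\ a,\ a\pm b,\ a\pm b,\ a\pm2b,\ a\pm3b\\
S_4 & 3a+3b & a+b,\ a+b,\ 2a,\ 2b,\ 3a-b,\ 3b-a\\
S_5 & 4a+3b & a-b,\ a,\ a,\ b,\ 2a-b,\ 2a,\ 2b,\ a+b,\ a+b,\ 3b-a\\
\hline
\end{array}
\]
\end{proposition}

Smoothness was proved in \cite{jrs}, and it also follows from the computation below.

\begin{proof}
Each row has $\binom n2$ entries. It is therefore enough to embed the Zariski tangent space into a representation whose weights are the negatives of those listed. Then $Y_n$ is smooth at all fixed points by Lemma \ref{splitting}, and hence everywhere.

\smallskip\noindent\textbf{The points $F_n$.} For $\cala$ near $F_n$, the bijection $X\mapsto Xe_{-1}$ transports the product of $\cala$ to a product $\circ$ on $V$ with unit $e_{-1}$. The trilinear form $c(u,v,w)=(u\circ v,w)$ is symmetric, and $X$ is recovered from $(Xv,w)=c(Xe_{-1},v,w)$. A tangent vector is thus a symmetric trilinear form $\gamma$ with $\gamma(e_{-1},\cdot,\cdot)=0$.

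Put $U=\langle e_1,e_{-1}\rangle^\perp$. The components of $\gamma$ are a cubic form on $U$, the quadratic form $\gamma(e_1,\cdot,\cdot)$ on $U$, the linear form $\gamma(e_1,e_1,\cdot)$ on $U$, and the scalar $\gamma(e_1,e_1,e_1)$. Since $T$ rescales the unit $e_{-1}$, their weights are those of $\Sym^kU^*$ shifted by $-(4-k)a$, for $k=3,2,1,0$.

At $F_n$ we have $u\circ v=(u,v)e_1$ for $u,v\in U$, and $e_1\circ U=0=e_1\circ e_1$. Associativity implies that
\[\gamma(u\circ v,w,x)+\gamma(u,v,w\circ x)\]
is symmetric in its four arguments. For orthonormal $u,w\in U$, the arguments $(u,u,e_1,e_1)$, $(u,u,w,e_1)$ and $(u,u,w,w)$ give
\[\gamma(e_1,e_1,e_1)=0,\qquad\gamma(e_1,e_1,w)=0,\qquad\gamma(e_1,u,u)+\gamma(e_1,w,w)=0.\]
So the scalar vanishes if $\dim U\ge1$. If $\dim U\ge2$, then the linear form vanishes and the quadratic form is traceless. If $\dim U=3$, then the quadratic form vanishes. This gives the first four rows.

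\smallskip\noindent\textbf{The point $S_5$.} Grade $V=E\oplus\CC e_0\oplus E^*$ by the degrees $1,0,-1$. The graded pieces of $\Sym^2V$ consist of the following operators.
\begin{itemize}
\item Degree $2$: symmetric maps $X:E^*\to E$. Degree $-2$: symmetric maps $Z:E\to E^*$.
\item Degree $1$: $x\cdot e_0$ with $x\in E$. Degree $-1$: $\eta\cdot e_0$ with $\eta\in E^*$.
\item Degree $0$, modulo the identity: a matrix $N\in\mathrm{End}(E)$, which acts as $N$ on $E$, as $0$ on $e_0$ and as $N^T$ on $E^*$.
\end{itemize}
Put $D=e_1\cdot e_0$. A tangent vector is a map $\varphi:\Sym^2E\oplus\CC D\to\Sym^2V/S_5$. For $X,X'\in\Sym^2E$ we have $XX'=XD=0$, and since the deformed subspace is an algebra,
\begin{equation}\label{closed}
\varphi(X)X'+X\varphi(X')\in S_5,\qquad\varphi(X)D+X\varphi(D)\in S_5.
\end{equation}
We may take $\varphi$ homogeneous, of degree between $-4$ and $0$.

\textit{Degree $-4$.} Here $\varphi(X)=Z_X$. By \eqref{closed}, $XZ_{X'}$ is a scalar for all $X$. Taking $X$ of rank one gives $Z_{X'}=0$.

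\textit{Degree $-3$.} Here $\varphi(X)=\eta_X\cdot e_0$ and $\varphi(D)=Z$. The first condition gives $X\eta_{X'}\in\CC e_1$ for all $X$, so $\eta_{X'}=0$. The second then gives $Z=0$ as before.

\textit{Degree $-2$.} Here $\varphi(X)=N_X$ and $\varphi(D)=\eta\cdot e_0$. The second operator in \eqref{closed} vanishes on $E^*$ and must be a multiple of $D$. So it is zero, and $N_Xe_1=-X\eta$. The first condition says that $N_XX'-N_{X'}X$ is symmetric. Write $N,N',N''$ for the values of $N_X$ at $X=e_1e_1^T,\ e_1\cdot e_2,\ e_2e_2^T$. Then this condition reads
\begin{equation}\label{three}
N_{12}+N''_{21}=0,\qquad N_{11}-N_{22}+N'_{21}=0,\qquad N'_{12}-N''_{11}+N''_{22}=0.
\end{equation}
Hence $\varphi$ is determined by the two coordinates of $\eta$ and by $N'_{22},N''_{12},N''_{22}$. These five parameters correspond to the tangent weights $-2a$, $-a-b$, $-a-b$, $a-3b$, $-2b$.

\textit{Degree $-1$.} Here $\varphi(X)=\lambda_X\,e_2\cdot e_0$ and $\varphi(D)=N$. The matrix $\lambda_Xe_2e_1^T+XN^T$ must be symmetric, which determines $\lambda_X$. The entries of $N$ give the weights $-a,-a,-b,b-2a$.

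\textit{Degree $0$.} The only map is $D\mapsto e_2\cdot e_0$, of weight $b-a$.

\smallskip\noindent\textbf{The point $S_4$.} Degree $-4$ is excluded as above. In degree $-2$ the matrices $N_X$ are taken modulo scalars. With $\alpha=a+b$ and $\beta=a-b$, these nine parameters have the weights $-\alpha+\{0,0,0,\pm\beta,\pm\beta,\pm2\beta\}$. The three equations \eqref{three} are independent and remove $-\alpha+\{0,\pm\beta\}$. What remains is the negative of the row $S_4$.
\end{proof}

Let $e(\cala)$ be the product of the cotangent weights at $\cala$. The fibre of the Pl\"ucker bundle at $\cala$ has weight $-w(\cala)$. So the localisation theorem \cite{ab}, applied to the smooth projective variety $Y_n$ with its finitely many fixed points, gives
\begin{equation}\label{bott}
d_n=\sum_{\cala\in Y_n^T}\frac{w(\cala)^m}{e(\cala)}\qquad(n\le5).
\end{equation}

\subsection{Polar tetrahedra}
As a check we evaluate \eqref{bott} for $n=4$. There are four fixed points of each of the types $F_2\oplus F_2$, $F_4$ and $S_4$. Representatives contribute
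\[\frac{(2a+2b)^6}{16ab(a^2-b^2)^2},\quad
\frac{(4a)^6}{4(a^2-b^2)^2(a^2-9b^2)},\quad
\frac{(3a+3b)^6}{4ab(a+b)^2(3a-b)(3b-a)}.\]
At $(a,b)=(2,1)$ the sums over the three types add up to
\[\frac{2912}{9}-\frac{919552}{315}+\frac{103518}{35}=362,\]
in agreement with \cite{jrs}.

\section{The Fubini--Study measure on the orthogonal group}\label{sec:measure}

From here on $\|\cdot\|$ is the Hilbert--Schmidt norm, $\|\cdot\|_\op$ is the operator norm, and $\langle\,,\,\rangle$ is the Hermitian product, antilinear in the first argument. The letters $c,C$ denote positive absolute constants which may change from line to line.

Write $n=2r+\epsilon$ with $\epsilon\in\{0,1\}$. The singular values of $g\in G$ are $e^{\pm h_1},\dots,e^{\pm h_r}$, together with $1$ if $n$ is odd. Put $\mu_j=2\sinh(2h_j)/\|g\|^2$. Since $\|g\|^2\ge n$,
\begin{equation}\label{opnorm}
\frac{\|g\|_\op^2}{\|g\|^2}\le\max_j|\mu_j|+\frac1n.
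\end{equation}
The square of the product of the positive roots of $G$ is
\[\Delta(x)=\prod_{i<j}(x_i^2-x_j^2)^2\prod_jx_j^{2\epsilon},\]
a polynomial of degree $m-r$ on $\RR^r$. Let $W$ be the Weyl group, let $\rho$ be the half sum of the positive roots, and let $\Diamond=\{x:\sum|x_j|\le1\}$ be the weight polytope of $V$.

\begin{theorem}[Kazarnovskii \cite{kaz}; see also \cite{delcroix}]\label{kazarnovskii}
We have
\[D_n=\frac{m!}{|W|}\int_\Diamond\frac{\Delta(\mu)}{\Delta(\rho)}\,d\mu.\]
Under the probability measure $\omega^m/D_n$, the vector $\mu$, taken modulo $W$, has density proportional to $\Delta$ on $\Diamond$.
\end{theorem}

The second statement is the local form of the first. It is the formula of \cite{delcroix} for the Monge--Amp\`ere measure of a bi-invariant function, applied to $\log\|g\|^2$, whose gradient in $h$ is $2\mu$.

The number $D_n$ is the degree of $\SO_n(\CC)$, for which a determinantal formula is given in \cite{bbbkr}. To estimate it we use the Meixner--Pollaczek polynomials \cite[\S9.7]{kls}. The monic orthogonal polynomials for the weight $1/\cosh x$ on $\RR$ satisfy
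\begin{equation}\label{mp}
xp_k=p_{k+1}+\Big(\frac{\pi k}2\Big)^2p_{k-1},\qquad
\int\frac{p_k^2\,dx}{\cosh x}=\pi\Big(\frac\pi2\Big)^{2k}k!^2.
\end{equation}
Note that $e^{-|x|}\le1/\cosh x\le2e^{-|x|}$.

\begin{proposition}\label{measure}\leavevmode
\begin{enumerate}[\rm(1)]
\item $D_n=(\pi/2)^me^{O(n)}$.
\item For large $n$, the set of $g\in G$ with $\|g\|_\op^2\le60\|g\|^2/n$ has probability at least $1/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By homogeneity,
\[m!\int_\Diamond\Delta=\int_{\RR^r}\Delta(x)\prod_je^{-|x_j|}\,dx.\]
Replacing each $e^{-|x_j|}$ by $1/\cosh x_j$ changes this by a factor between $1$ and $2^r$. We have $\Delta(x)=\det(p_{2j+\epsilon}(x_i))^2$, where $0\le j<r$. So by \eqref{mp} the new integral is
\[r!\,\pi^r\Big(\frac\pi2\Big)^{m-r}\prod_{j=0}^{r-1}(2j+\epsilon)!^2.\]
The coordinates of $\rho$ are $j+\epsilon/2$ for $0\le j<r$, which gives $\Delta(\rho)=e^{O(n)}\prod_j(2j+\epsilon)!^2$. Finally $|W|=e^{O(n)}r!$.

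(2) Let $s>0$ be independent of $\mu$, with density $s^me^{-s}/m!$. Then $x=s\mu$ has density proportional to $\Delta(x)\prod e^{-|x_j|}$. Given the other coordinates, $x_j$ has density proportional to $p(x)^2e^{-|x|}$ for a real polynomial $p$ of degree $n-2$.

By \eqref{mp}, multiplication by $x$ has norm at most $\pi(k+1)$ on the polynomials of degree at most $k$ in $L^2(dx/\cosh x)$. Applying this $n$ times gives $\EE\,x_j^{2n}\le2(2\pi n)^{2n}$, and so $\Prob(|x_j|>4\pi n)\le2\cdot4^{-n}$. Moreover $s\ge m/2$ with probability tending to $1$. Hence, with probability tending to $1$, all $|\mu_j|$ are at most $16\pi/(n-1)$. Now use \eqref{opnorm}.
\end{proof}

\section{Local comparison of the two metrics}\label{sec:compare}

Throughout this section $n$ is large.

\subsection{The metrics at a point}
We rescale a point of $G$ so that $\|g\|^2=n$. Then $g^Tg=gg^T=\tau1$ with $0<\tau\le1$. Let $v_1,\dots,v_n$ be the columns of $g$, and let $\cala$ be the span of the matrices $v_iv_i^T$. It is the orthogonal sum of $g\fa g^T$ and $\CC1$. We denote by $\Pi$ the orthogonal projection of $\Sym^2V$ onto $\cala$.

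The Gram matrices of the $v_i$ and of the $v_iv_i^T$ are
\[P=g^*g,\qquad\Gamma=(P_{ij}^2).\]
Let $\pi_0$ be the orthogonal projection of $\CC^n$ onto the vectors with coordinate sum zero, and put
\[\Gamma_0=1+\pi_0(\Gamma-1)\pi_0,\qquad H=\Gamma_0^{-1}.\]

We identify the tangent space of $G$ with the orthogonal complement $\mathcal T_g\subset\Mat_n$ of $g$ in the tangent space of the cone $\CC^*G$. An element $\xi\in\mathcal T_g$, with columns $\xi_i$, satisfies
\begin{equation}\label{tangent}
\sum_iv_i\cdot\xi_i=g\xi^T+\xi g^T\in\CC1.
\end{equation}
Define $B_\xi:\CC^n\to\Sym^2V$ by $B_\xi d=\sum d_i\,v_i\cdot\xi_i$. As Hermitian forms on $\mathcal T_g$, and with a common normalisation, the two metrics are
\begin{equation}\label{metrics}
\omega(\xi)=\frac{\|\xi\|^2}n,\qquad\sigma(\xi)=\|(1-\Pi)B_\xi H^{1/2}\|^2.
\end{equation}
The second formula is the Hilbert--Schmidt metric of the Grassmannian, evaluated on an orthonormal basis of $g\fa g^T$. The vector $(1,\dots,1)$ contributes nothing to it, by \eqref{tangent}.

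Finally, let $M=M(g)=\sum\xi^*\xi$, where $\xi$ runs over an orthonormal basis of $\mathcal T_g$. The same sum over a basis of $\Mat_n$ is $n1$. Thus
\begin{equation}\label{Mprop}
0\le M\le n1,\qquad\tr M=m,\qquad M(gk)=k^TM(g)k\ \text{ for }k\in\SO_n(\RR).
\end{equation}

\subsection{Random simplices}
We use concentration of the Haar measure \cite[Theorem 5.17]{meckes}: if a function $F$ on $\SO_n(\RR)$ is $L$-Lipschitz for the Hilbert--Schmidt distance, then
\begin{equation}\label{conc}
\Prob(|F-\EE F|>t)\le Ce^{-cnt^2/L^2}.
\end{equation}
In part (iv) below we separate sparse from spread vectors, a standard device for bounding least singular values (cf.\ \cite{rv}).

\begin{lemma}\label{random}
Let $g_0$ be rescaled as above, with $\|g_0\|_\op^2\le60$. Let $k\in\SO_n(\RR)$ be Haar distributed and $g=g_0k$. With probability at least $1/2$ all of the following hold.
\begin{enumerate}[\rm(i)]
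\item $|P_{ij}-\delta_{ij}|\le C\sqrt{(\log n)/n}$ for all $i,j$.
\item $\sum_i(P_{ii}-1)^2+\sum_{i\ne j}|P_{ij}|^4\le C$.
\item $\sum_i(M_{ii}-m/n)^2+\sum_{i\ne j}|P_{ij}|^2|M_{ij}|^2\le Cn^2$.
\item The eigenvalues of $\Gamma_0$ lie between $1/100$ and $3600$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a fixed matrix $N$, the entry $(k^TNk)_{ij}$ is $2\|N\|_\op$-Lipschitz in $k$ and has mean $\delta_{ij}\tr N/n$. We apply \eqref{conc} to $P$ and, using \eqref{Mprop}, to $M$. Part (i) follows from a union bound. The centred entries of $P$ and $M$ have $L^4$-norms $O(n^{-1/2})$ and $O(n^{1/2})$ respectively, so (ii) and (iii) follow from Markov's inequality. For a suitable $C$, these three statements hold together with probability at least $3/4$.

For (iv) put $\Phi(d)=\|g\diag(d)g^T\|$, so that $\Phi(d)^2=d^*\Gamma d$. Clearly $\Phi(d)\le60|d|$. We have to show that $\Phi(d)\ge1/10$ for all unit vectors with $\pi_0d=d$.

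Fix such a $d$. The representation of $\SO_n(\RR)$ on $\fp$ is irreducible. Hence $\EE\,\Phi(d)^2$ is the average of $\|g_0Zg_0^T\|^2$ over an orthonormal basis of $\fp$:
\[\EE\,\Phi(d)^2=\frac{\frac12\big((\tr P)^2+\tr P^2\big)-\tau^2}{\frac12(n^2+n)-1}\ge1.\]
As a function of $k$, $\Phi(d)$ is $120|d|_\infty$-Lipschitz. If $|d|_\infty\le4n^{-1/4}$, then \eqref{conc} shows that the variance of $\Phi(d)$ is $o(1)$, and that
\[\Prob(\Phi(d)<1/2)\le Ce^{-cn^{3/2}}.\]
The set of these $d$ contains a $\frac1{240}$-net with at most $481^{2n}$ elements. So with probability $1-o(1)$,
\begin{equation}\label{spread}
\Phi(d)\ge|d|/4\quad\text{whenever }\pi_0d=d\text{ and }|d|_\infty\le4n^{-1/4}|d|.
\end{equation}

Assume (i) and \eqref{spread}, and let $d$ be any unit vector with $\pi_0d=d$. Write $d=d'+d''$, where $d'$ consists of the coordinates of modulus greater than $n^{-1/4}$. There are at most $\sqrt n$ of them. By (i), the sum of $|\Gamma_{ij}|^2$ over the off-diagonal entries in the corresponding rows is $O(n^{-1/2}\log^2n)$. Therefore
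\[\Phi(d)^2=|d'|^2+\Phi(d'')^2+o(1).\]
If $|d'|\ge1/2$ we are done. Otherwise note that $|\sum d''_i|=|\sum d'_i|\le n^{1/4}$, so $|d''-\pi_0d''|\le n^{-1/4}$. The vector $\pi_0d''$ has length at least $1/2$ and satisfies the hypothesis of \eqref{spread}. Thus $\Phi(d'')\ge1/8-o(1)$, as required.
\end{proof}

\subsection{The volume forms}

\begin{proposition}\label{pointwise}
If $\|g\|_\op^2\le60$ and $g$ satisfies {\rm(i)--(iv)}, then $\sigma^m\ge e^{-Cn}(2n\,\omega)^m$ at $g$.
\end{proposition}

\begin{proof}
Define the Hermitian operator $A$ on $\mathcal T_g$ by $\sigma(\xi)=2\langle\xi,A\xi\rangle$. By \eqref{metrics} we must show that $\log\det A\ge-Cn$. On a half-line $x\ge c$ we have $\log x\ge(x-1)-C(x-1)^2$. So it is enough to prove
\begin{equation}\label{goal}
A\ge c1,\qquad\|A-1\|^2\le Cn,\qquad\tr(A-1)\ge-Cn.
\end{equation}

\smallskip\noindent\textbf{The least eigenvalue.} Write $\xi_i=t_iv_i+\xi_i'$ with $\langle v_i,\xi_i'\rangle=0$. By (iv),
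\[\sigma(\xi)\ge c\sum_i\|(1-\Pi)(v_i\cdot\xi'_i)\|^2.\]
Again by (iv), every $Z\in\Sym^2V$ satisfies
\[\|\Pi Z\|^2\le100\sum_j|\langle v_jv_j^T,Z\rangle|^2+|\tr Z|^2/n.\]
For $Z=v_i\cdot\xi'_i$ we have $\langle v_jv_j^T,Z\rangle=2P_{ji}\langle v_j,\xi_i'\rangle$, which vanishes for $j=i$. Also $\sum_j|\langle v_j,\xi'_i\rangle|^2\le60|\xi_i'|^2$. Using (i), we get
\[\|\Pi Z\|^2\le C\frac{\log n}n|\xi_i'|^2,\qquad\text{while}\qquad\|Z\|^2=2P_{ii}|\xi_i'|^2.\]
Hence $\sigma(\xi)\ge c\|\xi'\|^2$.

Next, substitute $\xi=g\diag(t)+\xi'$ in \eqref{tangent} and take traceless parts. This gives
\[\|g\diag(\pi_0t)g^T\|\le\|g\|_\op\|\xi'\|,\]
so $|\pi_0t|\le C\|\xi'\|$ by (iv). Now $\xi$ is orthogonal to $g$ and differs from $g\diag(\pi_0t)+\xi'$ by a multiple of $g$. Therefore $\|\xi\|\le C\|\xi'\|$, and $A\ge c1$.

\smallskip\noindent\textbf{The error terms.} Expanding \eqref{metrics}, we find $\frac12\sigma(\xi)=\|\xi\|^2+E_1(\xi)+E_2(\xi)-E_3(\xi)$, where
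\begin{gather*}
E_1(\xi)=\sum_{i,j}\varepsilon_{ij}\langle\xi_i,\xi_j\rangle,\qquad\varepsilon_{ij}=H_{ji}P_{ij}-\delta_{ij},\\
E_2(\xi)=\sum_{i,j}H_{ji}\langle\xi_i,v_j\rangle\langle v_i,\xi_j\rangle,\qquad
E_3(\xi)=\tfrac12\|\Pi B_\xi H^{1/2}\|^2.
\end{gather*}
These Hermitian forms are defined on all of $\Mat_n$. Restriction to $\mathcal T_g$ increases neither the Hilbert--Schmidt norm nor the trace norm. By (i) and (ii) we have $\|\Gamma-1\|\le C$, and then (iv) gives
\begin{equation}\label{H}
\|H-1\|\le C.
\end{equation}

The $(i,j)$ block of $E_2$ has rank at most one and norm at most $C|H_{ji}|$. By \eqref{H}, both $\sum|H_{ij}|$ and $\sum|H_{ij}|^2$ are $O(n)$. So the trace norm of $E_2$ and $\|E_2\|^2$ are $O(n)$.

The form $E_3$ is nonnegative and at most $50\sum_i\|\Pi(v_i\cdot\xi_i)\|^2$. In particular its operator norm is bounded. If $Z_1,\dots,Z_n$ is an orthonormal basis of $\cala$, then
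\[\tr E_3\le200\sum_l\|\overline{Z_l}\,g\|^2\le200\cdot60\,n.\]
So the trace norm of $E_3$ and $\|E_3\|^2$ are also $O(n)$.

By (i), (ii) and \eqref{H} we have $\sum|\varepsilon_{ij}|^2\le C$, and so $\|E_1\|^2=n\sum|\varepsilon_{ij}|^2\le Cn$. This proves the second inequality of \eqref{goal}. For the third it remains to bound the trace of $E_1$ on $\mathcal T_g$ from below.

\smallskip\noindent\textbf{The trace.} This trace is
\[\sum_{i,j}\varepsilon_{ij}M_{ij}=\frac mn\sum_i\varepsilon_{ii}+\sum_i\varepsilon_{ii}\Big(M_{ii}-\frac mn\Big)+\sum_{i\ne j}H_{ji}P_{ij}M_{ij}.\]
The last two sums are $O(n)$ by Cauchy--Schwarz, (iii) and \eqref{H}. Since $\tr P=n$,
\[\sum_i\varepsilon_{ii}=\tr(H-1)+\sum_i(H_{ii}-1)(P_{ii}-1)=\tr(H-1)+O(1).\]
Finally $H-1\ge1-\Gamma_0$, and $\Gamma\ge0$ gives
\[\tr(\Gamma_0-1)\le\tr(\Gamma-1)+1=\sum_i(P_{ii}-1)^2+1\le C.\]
Thus $\sum\varepsilon_{ii}\ge-C$. As $m/n<n$, this proves \eqref{goal}.
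\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{The degree in five variables}
By Lemma \ref{fixedpoints} there are $32$ fixed points on $Y_5$, in six orbits under the signed permutations of $(a,b)$. Lemma \ref{splitting} and Proposition \ref{weights} give the following data for one point of each orbit.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|l|}
\hline
\cala&\text{orbit size}&w(\cala)&e(\cala)\\
\hline
F_2\oplus F_2\oplus F_1&4&2a+2b&16a^3b^3(a^2-b^2)^2\\
F_3\oplus F_2&8&3a+2b&-24a^3b^3(a^2-b^2)^2\\
F_4\oplus F_1&4&4a&4a^2b^2(a^2-b^2)^2(a^2-9b^2)\\
F_5&4&5a&a^2(a^2-b^2)^2(a^2-4b^2)(a^2-9b^2)\\
S_4\oplus F_1&4&3a+3b&4a^3b^3(a+b)^2(3a-b)(3b-a)\\
S_5&8&4a+3b&4a^3b^2(a+b)^2(a-b)(2a-b)(3b-a)\\
\hline
\end{array}
\]
The sum \eqref{bott} is a constant. We may therefore put $(a,b)=(1,t)$ and replace each summand by the constant term of its Laurent expansion at $t=0$. Changing the sign of $a$ or $b$ does not affect this term. Writing $[t^k]$ for a Taylor coefficient, the first five orbits contribute
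\begin{align*}
256\,[t^3]\frac{(1+t)^{10}}{(1-t^2)^2}&=35840,\\
-\frac16\,[t^3]\frac{(3+2t)^{10}+(2+3t)^{10}}{(1-t^2)^2}&=-555380,\\
2^{19}\,[t^2]\frac1{(1-t^2)^2(1-9t^2)}&=5767168,\\
2\cdot5^{10}&=19531250,\\
3^{10}\,[t^3]\frac{(1+t)^8}{(3-t)(3t-1)}&=-5129244.
\end{align*}
The two halves of the last orbit, which differ by exchanging $a$ and $b$, contribute
\begin{align*}
[t^2]\frac{(4+3t)^{10}}{(1+t)^2(1-t)(2-t)(3t-1)}&=-27951104,\\
[t^3]\frac{(3+4t)^{10}}{(1+t)^2(1-t)(1-2t)(3-t)}&=9011898.
\end{align*}
These seven numbers add up to
\[\boxed{d_5=710428.}\]

By \cite[Salvaged Theorem 1.1]{jrs}, $Y_5$ is a smooth Fano variety of Picard number one, so its Picard group is infinite cyclic. If the Pl\"ucker bundle is the $k$th power of the ample generator, then $k^{10}$ divides $710428$. This number is less than $4^{10}$ and is divisible neither by $8$ nor by $3$. Hence $k=1$, and Theorem \ref{mainthm1} is proved.\qed

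\subsection{The degree in $n$ variables}
A general linear section of $Y_n$ of codimension $m$ lies in the open orbit. Its preimage in $G$ consists of $2^{n-1}n!\,d_n$ isolated common zeros of $m$ forms of degree $2n-2$. B\'ezout's inequality gives
\[2^{n-1}n!\,d_n\le(2n-2)^mD_n.\]

For the lower bound we may assume that $n$ is large. The measure $\omega^m$ is invariant under right multiplication by $\SO_n(\RR)$. So by Proposition \ref{measure}(2) and Lemma \ref{random}, the hypotheses of Proposition \ref{pointwise} hold on a set of measure at least $D_n/4$. Since $\sigma^m\ge0$ everywhere, \eqref{degreeintegral} yields
\[\boxed{\tfrac14e^{-Cn}(2n)^mD_n\le2^{n-1}n!\,d_n\le(2n-2)^mD_n.}\]
Together with $D_n=(\pi/2)^me^{O(n)}$ this proves Theorem \ref{mainthm2}.

A simplex has a vertex on the hyperplane $\ell=0$ if and only if $\prod_i\ell(v_i)=0$, and this equation has degree $n$ in $g$. So B\'ezout's inequality also gives $2^{n-1}n!\,r_n\le n^mD_n$. Comparing this with the lower bound above proves Corollary \ref{maincor}.\qed

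\end{document}
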